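# Stochastic wave function method for non-Markovian quantum master equations with subexponential sampling cost

Claude

*Autonomous unpublished manuscript*

## Abstract

An unbiased stochastic unravelling of time-local quantum master equations is constructed whose sampling cost need not grow exponentially in time. Trajectories in the doubled Hilbert space are propagated in groups, and each group is periodically replaced by one pair of its singular vectors. If the propagators between intermediate times are bounded, $\exp[O(\sqrt T)]$ wave functions suffice to reach time $T$, independently of the dimension of the Hilbert space. If the propagators over successive windows of fixed length are positive, polynomially many suffice. Two models show that every unravelling of fixed rank, including the known methods with independent weighted trajectories, can have exponentially growing variance, and that no unravelling of finite rank improves the order $\sqrt T$ in general. For the second-order time-convolutionless equation, the growth rate of the cost is shown to be at most of fourth order in the coupling.

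## I. Introduction

Stochastic wave functions replace the $N^2$ elements of a density matrix by random vectors with $N$ components [1]. For a Lindblad equation, the number of realizations needed for a given accuracy is bounded independently of $N$ and of the simulated time. Breuer, Kappler and Petruccione [2] extended the method to arbitrary time-local master equations, including those with negative rates, by propagating pairs of wave functions. Their process is unbiased, but its variance can grow exponentially in time.

Many alternatives have since been developed, and they are reviewed in Ref. [3]. One family uses independent trajectories in an extended space [4,5,6], or trajectories that carry a signed weight [7,8]. The growth rate of their variance can be lowered by optimizing the jump operators [9], but in general it remains positive. Rate operator methods avoid signs when all intermediate propagators are positive [10], and for some further models [11]. Non-Markovian quantum jumps [12] use an interacting ensemble and require the source state of each reverse jump to be present in it. Ensembles with signed occupation numbers have also been proposed [13]. To our knowledge, no subexponential and dimension-independent bound on the sampling cost is known for general stable equations with negative rates.

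In this article we prove such a bound. Suppose that the propagator between any two times has norm at most $e^c$, and let $\Gamma$ be the total rate of the equation. We construct an unbiased unravelling that reaches time $T$ with

$$\exp\big[O(\sqrt{c\,\Gamma T})\big]$$

wave functions. The constant depends only logarithmically on the number of channels and on the frequency at which the operators vary. We also prove that this order is optimal among conditionally unbiased unravellings of finite rank.

Several ingredients have precedents. The closest is the multilevel blocking of Mak and Egger [14], which lets contributions to a path integral cancel within time blocks. Walker annihilation [15] has the same purpose. Low-rank compression has been used for Lindblad equations, as a truncation [16] and as a control variate [17], and unbiased sampling of singular vectors is known from gradient compression [18]. The counting argument in Sec. III B is of the sparse-grid type [19]. What is new here is a dimension-independent estimate of the cancellation within a block, the cost bounds that follow from it, and the lower bounds.

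Section II specifies the equations and the notion of cost, and recalls the process of Ref. [2]. Section III presents the algorithm and its error bounds. Section IV treats the second-order time-convolutionless equation and the two models that give the lower bounds. Section V summarizes the results.

## II. Time-local master equations and their unravellings

### A. The class of equations

We work in the interaction picture, on a separable Hilbert space $\mathcal H$, with the general equation of Ref. [2],

$$\dot\rho=\mathcal L(t)\rho=A(t)\rho+\rho B^\dagger(t)+\sum_{i=1}^K C_i(t)\rho D_i^\dagger(t). \tag{1}$$

The initial value $\rho(0)$ is a density matrix. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms.

The operators in Eq. (1) are piecewise continuous and, for positive constants $g_i$, obey

$$\|A\|,\|B\|\le \frac{g_0}{2},\qquad \|C_i\|^2,\|D_i\|^2\le g_i,\qquad \Gamma\equiv\sum_{i=0}^K g_i . \tag{2}$$

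We assume that $V_0=2A/g_0$ and $V_i=C_i/\sqrt{g_i}$ are Lipschitz continuous in time with a constant $\Omega\ge\Gamma$. A rate that changes sign is allowed, since it can be absorbed entirely into $C_i$. The quantities $K$ and $\Omega$ enter the results only through

$$\ell=\ln\big[23(K+1)\Omega/\Gamma\big]>3. \tag{3}$$

Let $\Lambda(t,s)$ be the propagator of Eq. (1). For superoperators we use the norm $\|\Lambda\|=\sup_X\|\Lambda X\|_1/\|X\|_1$. Then $\|\mathcal L\|\le\Gamma$. A positive trace-preserving map has norm one, by the Russo–Dye theorem applied to its adjoint [20].

### B. Unravellings of finite rank and their cost

An *unravelling of rank $M$* is an integrable operator-valued process $X_t$, adapted to some filtration $\mathcal F_t$, such that

$$\operatorname{rank}X_t\le M,\qquad \mathbb E X_0=\rho(0),\qquad \mathbb E[X_t|\mathcal F_s]=\Lambda(t,s)X_s\quad(s\le t). \tag{4}$$

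Thus one run carries at most $M$ pairs of wave functions and is unbiased at every step. The process may involve jumps or diffusion. It may depend on its entire history and on the future values of the generator.

The unbiased estimators of Refs. [2,4–8] have rank one or two. An interacting ensemble with $M$ members is included as long as its update is conditionally unbiased.

We measure the cost on $[0,T]$ by

$$\mathcal N_p=M\sup_{t\le T}\mathbb E\|X_t\|_p^2\quad(p=1,2),\qquad \mathcal N_2\le\mathcal N_1 . \tag{5}$$

The average of $R$ independent runs has mean square error at most $\mathbb E\|X_t\|_1^2/R$. This holds in the Hilbert–Schmidt norm and for each observable of norm one. Hence $2\mathcal N_1/\delta^2$ pairs of wave functions suffice for a root mean square error $\delta\le1$.

Conversely, the Hilbert–Schmidt mean square error equals $(\mathbb E\|X_t\|_2^2-\|\rho(t)\|_2^2)/R$. If $\rho(t)$ remains a density matrix, keeping this error below one at all times requires $RM\ge\mathcal N_2/2$. Our upper bounds will concern $\mathcal N_1$ and our lower bounds $\mathcal N_2$.

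### C. The process in the doubled Hilbert space

Following Ref. [2], put $\theta=(\phi,\psi)$, $F=\operatorname{diag}(A,B)$ and $J_i=\operatorname{diag}(C_i,D_i)$. The process is defined by

$$r_i=\frac{\|J_i\theta\|^2}{\|\theta\|^2},\qquad \dot\theta=\Big(F+\frac12\sum_i r_i\Big)\theta,\qquad \theta\to\frac{J_i\theta}{\sqrt{r_i}}\ \text{ at rate } r_i . \tag{6}$$

We need two of its properties. First, jumps conserve $\|\theta\|$, and between jumps $d\|\theta\|^2/dt\le\Gamma\|\theta\|^2$. If the process starts at time $s$ from two unit vectors, then

$$\|\phi(t)\|\,\|\psi(t)\|\le\tfrac12\|\theta(t)\|^2\le e^{\Gamma(t-s)} . \tag{7}$$

Second, a record of jumps $i_1,\dots,i_\nu$ at times $t_1<\dots<t_\nu$ has the probability density $w=r_{i_1}\cdots r_{i_\nu}\exp(-\int\sum_i r_i)$. It leads to the state $\theta^{\rm lin}/\sqrt w$, where

$$\theta^{\rm lin}=U(t,t_\nu)J_{i_\nu}(t_\nu)\cdots J_{i_1}(t_1)U(t_1,s)\theta(s)$$

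and $U$ is the propagator generated by $F$. Records with $w=0$ have $\theta^{\rm lin}=0$. For a function $f$ that is homogeneous of degree two, the density cancels:

$$\mathbb E f(\theta(t))=\sum_{\nu\ge0}\ \sum_{i_1,\dots,i_\nu=1}^{K}\ \int_{s<t_1<\dots<t_\nu<t} f(\theta^{\rm lin}). \tag{8}$$

For $f=|\phi\rangle\langle\psi|$ the right-hand side is the Dyson series of Eq. (1). So $|\phi\rangle\langle\psi|$ is an unravelling of rank one, with $\mathcal N_1\le e^{2\Gamma T}$.

## III. Stochastic unravelling with cancellation

### A. The algorithm

Fix an integer $M$ and times $0=t_0<t_1<\dots<t_n=T$ with spacings at most $\tau$. Draw a unit vector $\phi_0=\psi_0$ from a pure-state decomposition of $\rho(0)$, and set $w_0=1$ and $X_0=|\phi_0\rangle\langle\psi_0|$. For $k=1,\dots,n$ perform the following steps.

1. Start $M$ independent copies of the process (6) from $(\phi_{k-1},\psi_{k-1})$. For $t_{k-1}<t\le t_k$ define
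$$Y_t=\frac1M\sum_{m=1}^M|\phi^{(m)}(t)\rangle\langle\psi^{(m)}(t)|,\qquad X_t=w_{k-1}Y_t . \tag{9}$$
2. Compute the singular value decomposition $Y_{t_k}=\sum_a s_a|u_a\rangle\langle v_a|$.
3. Draw $a$ with probability $s_a/\|Y_{t_k}\|_1$, and set $(\phi_k,\psi_k)=(u_a,v_a)$ and $w_k=w_{k-1}\|Y_{t_k}\|_1$.

If $Y_{t_k}=0$, the run contributes zero from then on. The conditional mean of $w_k|\phi_k\rangle\langle\psi_k|$ in step 3 is $X_{t_k}$. Therefore $X_t$ is an unravelling of rank $M$, and it is exactly unbiased for every choice of $M$ and of the blocks.

Step 2 requires only the two $M\times M$ Gram matrices of the vectors, and takes $O(NM^2+M^3)$ operations. If memory is scarce, one can store the jump records and regenerate the vectors when they are needed. This takes $O(M^2)$ propagations per block, and only a fixed number of vectors is held at a time.

The weight is multiplied by the trace norm of an average, so contributions of opposite sign can cancel. It remains to determine how large $M$ must be for this to happen. This is not immediate, because the law of large numbers in trace norm has no dimension-independent rate in general. For example, $M$ mutually orthogonal dyads do not cancel at all.

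### B. The effective dimension of a block

We show that the trajectories of one block lie close to a subspace whose dimension does not depend on $N$.

**Lemma 1.** *Start the process (6) at time $s$ from unit vectors $\phi_0,\psi_0$, and let $0<t-s\le\tau$. For every integer $q\ge9\Gamma\tau$ there is a nonrandom orthogonal projector $P$ of rank at most $e^{\ell q}$ such that*

$$\mathbb E\big[\|(1-P)\phi(t)\|\,\|\psi(t)\|\big]\le (3/4)^q\,e^{8\Gamma\tau/3}. \tag{10}$$

*Proof.* The function inside the expectation is homogeneous of degree two, so Eq. (8) applies for any $P$. The second component of $\theta^{\rm lin}$ has norm at most $e^{g_0\tau/2}\prod_k\sqrt{g_{i_k}}$. In the first component we expand each propagator of $A$ in its Dyson series. With $\tilde g_0=g_0/2$ and $\tilde g_i=g_i$ for $i\ge1$, the left-hand side of Eq. (10) is at most

$$e^{g_0\tau/2}\sum_{\nu\ge0}\ \sum_{i_1,\dots,i_\nu=0}^{K}\tilde g_{i_1}\cdots\tilde g_{i_\nu}\int_{s<t_1<\dots<t_\nu<t}\big\|(1-P)V_{i_\nu}(t_\nu)\cdots V_{i_1}(t_1)\phi_0\big\| . \tag{11}$$

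Divide $[s,t]$ into $b=\lceil\Omega\tau\rceil$ equal cells of level zero. Obtain the cells of level $j$ by $j$ bisections. Let $V_i^{(j)}(u)$ be the value of $V_i$ at the midpoint of the level-$j$ cell that contains $u$. Define $\Delta_i^{(0)}=V_i^{(0)}$, and $\Delta_i^{(j)}=V_i^{(j)}-V_i^{(j-1)}$ for $j\ge1$.

Then $V_i=\sum_j\Delta_i^{(j)}$, and $\Delta_i^{(j)}$ is constant on each cell of level $j$. We have $\|\Delta_i^{(0)}\|\le1$, and Lipschitz continuity gives $\|\Delta_i^{(j)}\|\le2^{-j-1}$ for $j\ge1$. Consequently

$$\sum_{j\ge0}(4/3)^j\|\Delta_i^{(j)}\|\le2 . \tag{12}$$

Let $P$ project onto the span of all vectors

$$\Delta_{i_\nu}^{(j_\nu)}(t_\nu)\cdots\Delta_{i_1}^{(j_1)}(t_1)\phi_0,\qquad t_1\le\dots\le t_\nu,\qquad \nu+|j|\le q, \tag{13}$$

where $|j|=j_1+\dots+j_\nu$. When $V_i=\sum_j\Delta_i^{(j)}$ is inserted in Eq. (11), only terms with $\nu+|j|>q$ survive. We multiply each of them by $(4/3)^{\nu+|j|-q}\ge1$ and then sum over all terms. By Eq. (12), the result is at most

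$$e^{g_0\tau/2}(3/4)^q\sum_{\nu\ge0}\frac1{\nu!}\Big(\frac83\,\tau\sum_i\tilde g_i\Big)^\nu\le(3/4)^qe^{8\Gamma\tau/3}.$$

It remains to count the vectors (13). For fixed $\nu$ and $j_1,\dots,j_\nu$ there are $(K+1)^\nu$ choices of the indices $i_k$. There are $\binom{b+\nu-1}{\nu}$ ordered choices of level-zero cells, and at most $2^{|j|}$ choices of subcells. Moreover,

$$\sum_{|j|\le q-\nu}2^{|j|}\le4^{q-\nu}\sum_{j_1,\dots,j_\nu\ge0}2^{-|j|}=4^{q-\nu}2^\nu\le4^q .$$

Summation over $\nu\le q$ gives

$$\operatorname{rank}P\le[4(K+1)]^q\binom{b+q}{q}\le\big[4e(K+1)(1+b/q)\big]^q .$$

Finally, $1+b/q\le2+\Omega/(9\Gamma)\le19\Omega/(9\Gamma)$, and $4e\cdot19/9<23$. Hence $\operatorname{rank}P\le e^{\ell q}$. ∎

The projector $P$ is used only in the analysis. The algorithm never constructs it.

### C. The statistical error

**Theorem 1.** *Let $0<\varepsilon\le1$ and*

$$M\ge\exp\big\{\ell\,[\,10\,\Gamma\tau+7\ln(2/\varepsilon)\,]\big\}. \tag{14}$$

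*Then the unravelling of Sec. III A satisfies, for $t_{k-1}<t\le t_k$,*

$$\mathbb E\|X_t\|_1^2\le\big(\|\Lambda(t,t_{k-1})\|+\varepsilon\big)^2\prod_{j=1}^{k-1}\big(\|\Lambda(t_j,t_{j-1})\|+\varepsilon\big)^2 . \tag{15}$$

*Proof.* Condition on the state at the beginning of block $k$. The conditional mean of $Y_t$ is $\bar Y=\Lambda(t,t_{k-1})|\phi_{k-1}\rangle\langle\psi_{k-1}|$, and $\|\bar Y\|_1\le\|\Lambda(t,t_{k-1})\|$.

Take $P$ from Lemma 1, with rank $r$, and put $f_m=\|(1-P)\phi^{(m)}\|\,\|\psi^{(m)}\|$. An operator $Z$ of rank at most $r$ obeys $\|Z\|_1\le\sqrt r\,\|Z\|_2$. Splitting $Y_t=P\bar Y+P(Y_t-\bar Y)+(1-P)Y_t$ therefore gives

$$\|Y_t\|_1\le\|\bar Y\|_1+\sqrt r\,\|Y_t-\bar Y\|_2+\frac1M\sum_m f_m .$$

By independence and Eq. (7), both $\mathbb E\|Y_t-\bar Y\|_2^2$ and the variance of $M^{-1}\sum_m f_m$ are at most $e^{2\Gamma\tau}/M$. Minkowski's inequality and Lemma 1 yield

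$$\big(\mathbb E\|Y_t\|_1^2\big)^{1/2}\le\|\Lambda(t,t_{k-1})\|+\frac{2e^{\ell q/2+\Gamma\tau}}{\sqrt M}+(3/4)^qe^{8\Gamma\tau/3}. \tag{16}$$

Put $x=\ln(2/\varepsilon)\ge\ln2$ and $q=\lceil9.3\,\Gamma\tau+3.5\,x\rceil$. Since $\ln(4/3)>0.287$, the last term is at most $\varepsilon/2$. The middle term is at most $\varepsilon/2$ provided that

$$\ln M\ge\ell q+2\Gamma\tau+2x+\ln4 .$$

Using $\ell>3$, $1\le1.5x$ and $\ln4\le2x$, we see that the right-hand side is at most $\ell(10\Gamma\tau+7x)$. Thus Eq. (14) implies

$$\mathbb E\|Y_t\|_1^2\le(\|\Lambda(t,t_{k-1})\|+\varepsilon)^2$$

for every initial pair of the block. Since $\|X_t\|_1=\|Y_t\|_1\prod_{j<k}\|Y_{t_j}\|_1$, successive conditioning proves Eq. (15). ∎

### D. The cost at long times

The bound (15) contains the norms of the exact propagators in place of the accumulated negative rates. Longer blocks give fewer factors in Eq. (15) but require a larger $M$. We now balance these two effects.

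**Theorem 2.** *(a) Suppose that, for some $c>0$ and $\lambda\ge0$,*

$$\|\Lambda(t,s)\|\le e^{c+\lambda(t-s)}\qquad(0\le s\le t\le T). \tag{17}$$

*With $\varepsilon=\min(c,1)$ and a suitable choice of blocks and of $M$,*

$$\mathcal N_1\le2\,(2/\varepsilon)^{7\ell}\exp\Big(2\lambda T+4c+13\sqrt{c\,\ell\,\Gamma T}\Big). \tag{18}$$

*(b) Suppose that $T=n\tau$ and that each $\Lambda(k\tau,(k-1)\tau)$ has norm at most one, as it does if it is positive and trace preserving. Then a suitable $M$ gives*

$$\sup_{t\le T}\mathbb E\|X_t\|_1^2\le e^{2+2\Gamma\tau},\qquad \mathcal N_1\le2e^{2+(10\ell+2)\Gamma\tau}(2n)^{7\ell}. \tag{19}$$

*Proof.* In both cases let $M$ be the smallest integer allowed by Eq. (14). It is at most twice the right-hand side of that equation.

(a) Use $n$ equal blocks. For $u\ge0$ we have $e^{c+\lambda u}+\varepsilon\le e^{2c+\lambda u}$, so Theorem 1 gives $\mathbb E\|X_t\|_1^2\le e^{2\lambda T+4cn}$. Hence

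$$\mathcal N_1\le2(2/\varepsilon)^{7\ell}\exp\big(2\lambda T+4cn+10\ell\,\Gamma T/n\big).$$

For $n=\lceil\sqrt{5\ell\Gamma T/(2c)}\,\rceil$, the last two terms of the exponent add up to at most $4c+2\sqrt{40c\ell\Gamma T}$. This proves Eq. (18).

(b) Take $\varepsilon=1/n$. Use $(1+1/n)^{2n}\le e^2$, and bound the propagator of the unfinished block by $e^{\Gamma\tau}$. ∎

The factor $e^{2\lambda T}$ in Eq. (18) reflects the possible growth of the solutions themselves. For a stable equation, $\lambda=0$, and the cost is subexponential. Every time-independent equation with a bounded semigroup is of this kind, however large its negative rates are. The total arithmetic is polynomial in $\mathcal N_1$, in $1/\delta$ and in the cost of one trajectory, so it is subexponential as well.

## IV. Examples

### A. The time-convolutionless equation to second order

Let a Hermitian system operator $S$ be coupled with strength $\alpha$ to a stationary reservoir with correlation function $\chi(t)\propto\alpha^2$. The second-order generator is

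$$\mathcal L(t)\rho=-\int_0^tds\,\Big\{\chi(t-s)[S(t),S(s)\rho]+\chi(t-s)^*[\rho S(s),S(t)]\Big\}. \tag{20}$$

To verify condition (17) we use a decomposition due to Nathan and Rudner [21], which we derive in the form needed here. Taking the square root of the power spectrum gives $\chi(t)=\int dv\,h(t-v)h(v)$ with $h(-t)=h(t)^*$. We assume that

$$I=\int|h(t)|\,dt,\qquad \tau_{\rm R}=\frac1I\int|t\,h(t)|\,dt$$

are finite, and we put $\Gamma=4\|S\|^2I^2$.

With $\tilde S(t)=\int_0^t\chi(t-s)S(s)\,ds$, Eq. (20) takes the form (1) with

$$A=B=-S\tilde S,\qquad C_1=D_2=\tilde S/I,\qquad C_2=D_1=IS .$$

Since $\|\tilde S\|\le\|S\|I^2/2$, we may choose $g_0=\Gamma/2$ and $g_1=g_2=\Gamma/4$. Differentiating the operators shows that

$$\Omega=\max\big\{\Gamma,\ \|[H_{\rm S},S]\|/\|S\|+\chi(0)/I^2\big\}$$

is admissible, where $H_{\rm S}$ is the system Hamiltonian.

Let $\mathcal G(t,v,s)$ be the integrand of Eq. (20), including the minus sign, with $\chi(t-s)$ replaced by $h(t-v)h(v-s)$. Then $\|\mathcal G\|\le4\|S\|^2|h(t-v)h(v-s)|$ and $\mathcal L(t)=\int dv\int_0^tds\,\mathcal G$. Define also

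$$\mathcal L_0(v)=\int_0^\infty dt\int_0^tds\,\mathcal G(t,v,s),\qquad L(v)=\int_0^\infty ds\,h(v-s)S(s).$$

Collecting terms gives $\mathcal L_0\rho=L\rho L^\dagger-G\rho-\rho G^\dagger$, where

$$G=\int_{0<s<t}h(t-v)h(v-s)S(t)S(s),\qquad G+G^\dagger=L^\dagger L .$$

So $\mathcal L_0$ has Lindblad form, and $\|\mathcal L_0\|\le\Gamma$.

Now put $\mathcal M(u)=\int_0^u(\mathcal L-\mathcal L_0)$. Only points at which exactly one of $t$ and $v$ lies in $[0,u]$ contribute to this integral. For fixed $t-v$, the corresponding values of $t$ have measure at most $2|t-v|$. Therefore $\|\mathcal M(u)\|\le\mu\equiv2\Gamma\tau_{\rm R}$.

For any solution $\rho$, the operator $\rho'=(1-\mathcal M)\rho$ obeys

$$\dot\rho'=\mathcal L_0\rho'+(\mathcal L_0\mathcal M-\mathcal M\mathcal L)\rho .$$

The propagator of $\mathcal L_0$ is a contraction. For $\mu\le1/3$, Gronwall's inequality gives

$$\|\Lambda(t,s)\|\le\frac{1+\mu}{1-\mu}\exp\frac{2\Gamma\mu(t-s)}{1-\mu}\le e^{3\mu+3\Gamma\mu(t-s)} . \tag{21}$$

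Theorem 2(a) thus applies with $c=6\Gamma\tau_{\rm R}$ and $\lambda=6\Gamma^2\tau_{\rm R}$. As $\alpha\to0$ we have $\Gamma,c\propto\alpha^2$ and $\ell=O(|\ln\alpha|)$, so that

$$\ln\mathcal N_1=O\big(\alpha^4T+\ln^2\alpha\big) \tag{22}$$

uniformly in $T$ and in the dimension. For comparison, the bound of Sec. II C is $\ln\mathcal N_1=O(\alpha^2T)$, and the optimized negative weight of Ref. [9] is also of second order. No term of Eq. (20) has been dropped in obtaining Eq. (22).

### B. A periodic rate: the failure of fixed rank

Both lower bounds rest on one observation. An operator of low rank cannot cancel an operator that is spread over many more dimensions.

**Lemma 2.** *If $Y$ has rank at most $r$ and $Z$ is of trace class, then*

$$\|Y+Z\|_1\ge\|Y\|_1+\|Z\|_1-3\sqrt r\,\|Z\|_2 . \tag{23}$$

*Proof.* Let $P$ and $P'$ project onto the ranges of $Y$ and $Y^\dagger$, and put $Q=1-P$ and $Q'=1-P'$. For any $X$,

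$$PXP'+QXQ'=\tfrac12[X+(P-Q)X(P'-Q')].$$

The operators $P-Q$ and $P'-Q'$ are unitary, so $\|X\|_1\ge\|PXP'\|_1+\|QXQ'\|_1$. For $X=Y+Z$ the right-hand side is at least

$$\|Y\|_1-\|PZP'\|_1+\|Z\|_1-\|PZ\|_1-\|QZP'\|_1 .$$

Each of the three subtracted operators has rank at most $r$ and Hilbert–Schmidt norm at most $\|Z\|_2$. ∎

Fix a rank $M_0$ and put $K=72M_0$. Let $\mathcal H$ have an orthonormal basis labelled by the finite words in $K$ letters. Let $W_i$ prefix the letter $i$, so that $W_i^\dagger W_j=\delta_{ij}$. Consider

$$\dot\rho=\frac{\ln8}{4}\,\sin t\;(\mathcal E-1)\rho,\qquad \mathcal E\rho=\frac1K\sum_iW_i\rho W_i^\dagger . \tag{24}$$

This equation satisfies the assumptions of Sec. II A with $\Omega=\Gamma=\frac12\ln8$. The integrated rate is never negative, so $\Lambda(t,0)$ is completely positive and trace preserving. The propagator over a full period is the identity. By Theorem 2(b), our method reaches $T=2\pi n$ at a cost polynomial in $n$.

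The map $\mathcal E$ conserves the trace norm, multiplies the rank by $K$, and divides the Hilbert–Schmidt norm by $\sqrt K$. Let $X$ have rank at most $M_0$, and form the series $\sum_ka_k\mathcal E^kX$ term by term. Before the term $k\ge1$ is added, the partial sum has rank at most $2M_0K^{k-1}$. By Lemma 2, that term increases the trace norm by at least

$$\big(1-3\sqrt{2M_0/K}\big)|a_k|\,\|X\|_1=\tfrac12|a_k|\,\|X\|_1 .$$

Hence $\|\sum_ka_k\mathcal E^kX\|_1\ge\frac12\|X\|_1\sum_k|a_k|$.

The propagators over the two half periods are $\exp[\pm\frac12\ln8\,(\mathcal E-1)]$. For these, $\sum_k|a_k|$ equals $1$ and $8$, respectively. By Eq. (4) and Jensen's inequality, $\mathbb E\|X_t\|_1$ grows by at least the factor $\frac12\cdot\frac82=2$ in each period. Since $\|X\|_1^2\le M_0\|X\|_2^2$, we obtain the following result.

**Theorem 3.** *Every unravelling of Eq. (24) of rank at most $M_0$ satisfies*

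$$\mathbb E\|X_{2\pi n}-\rho(2\pi n)\|_2^2\ge4^n/M_0-1 .$$

For $M_0=2$ this covers the unbiased estimators of Refs. [2,4–8], with any choice of their jump operators and rates. Their cost for this model is exponential, whereas that of Sec. III is polynomial.

### C. Delayed cancellation: the limit of the method

Our last model has finite dimension and a single channel. It shows that the square root in Eq. (18) cannot be improved.

**Theorem 4.** *Let $c>0$, let $m\ge1/c$ be an integer, and put $T=84cm^2$. There is an equation (1) on $[0,T]$, with $K=1$, $\Gamma=\Omega=4$ and a pure initial state, that has the following properties. Every $\Lambda(t,0)$ is completely positive and trace preserving, and $\|\Lambda(t,s)\|\le e^c$ for all $s\le t$. Every unravelling, of any finite rank, satisfies*

$$\mathcal N_2\ge\frac{c}{28(1+c)}\exp\sqrt{c\,\Gamma T/84}\,. \tag{25}$$

The idea is to apply the same noise in two branches of the state, but at different times. An unravelling of small rank must sample the first branch before the second has evolved. The two samples then fail to cancel when a negative rate mixes the branches.

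*Proof.*

**The model.** Put $d=\lceil6cm\rceil\le7cm$. The system consists of a control qubit and $2m+1$ registers. Each register contains $d$ data qubits and a marker qubit. All qubits start in the state zero. We write $|0\rangle$ for the all-zero state of a register, and $\Pi$ for the projector onto marker value zero.

On each unit time interval the generator is $\gamma(t)\mathcal D[L]$, where

$$\mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\},\qquad\gamma(t)=2a\sin^2\pi t .$$

Here $L$ and $a$ are constant on the interval, with $\|L\|\le1$ and $|a|\le1$. The propagator of the interval is $e^{a\mathcal D[L]}$. We take $A=B=-\gamma L^\dagger L/2$, $C_1=\gamma L/\sqrt2$ and $D_1=\sqrt2L$, so that $g_0=g_1=2$. Because $\gamma$ vanishes at the integers, $\Omega=4$ is admissible.

Define a channel $\mathcal R$ on one register by $2d$ intervals with $a=1$. In the first $d$ intervals,

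$$L=|1\rangle\langle0|_{\rm marker}\otimes(1-|0\cdots0\rangle\langle0\cdots0|)_{\rm data}.$$

In the remaining intervals, $L$ is $\sigma^x$ on each data qubit in turn. The state $\sigma=\mathcal R(|0\rangle\langle0|)$ has marker zero, and

$$\|\sigma\|_2=[(1+e^{-4})/2]^{d/2}\le e^{-d/3}.$$

The first $d$ intervals send $\Pi Z\Pi$ to $\Theta Z\Theta$, where $\Theta=|0\rangle\langle0|+e^{-d/2}(\Pi-|0\rangle\langle0|)$. The later intervals do not involve the marker. It follows that

$$\big\|\Pi\,\mathcal R(Z)\,\Pi-\langle0|Z|0\rangle\otimes\sigma\big\|_1\le2e^{-d/2}\|Z\|_1, \tag{26}$$

also when $Z$ acts on further tensor factors.

For $f=0,1$, let $\mathcal S_f^{(k)}$ be this sequence of intervals applied to register $k$, with each $L$ replaced by $|f\rangle\langle f|_{\rm control}\otimes L$. Write $X_{ff'}$ for the blocks of an operator with respect to the control qubit. Then $\mathcal S_f^{(k)}$ applies $\mathcal R_k$ to $X_{ff}$ and leaves the other diagonal block unchanged.

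Let $\mathcal P_k=\exp(\pm\frac c2\mathcal D[\sigma^x_{\rm control}])$, with the plus sign for odd $k$ and the minus sign for even $k$. This pulse is spread over $d$ intervals with $a=\pm c/(2d)$. Explicitly,

$$\mathcal P_kX=(1-p)X+p\,\sigma^xX\sigma^x,\qquad p=\tfrac12(1-e^{\mp c}).$$

The number $\kappa_k=|1-p|+|p|$ equals $1$ for odd $k$ and $e^c$ for even $k$.

The evolution consists of $\mathcal S_0^{(k)},\mathcal S_1^{(k)},\mathcal P_k$, in this order, for $k=1,\dots,2m$, followed by $\mathcal S_0^{(2m+1)}$. It lasts $10md+2d\le T$. For the remaining time we set $\gamma=0$.

**Bounds on the propagators.** The product $\mathcal S_1^{(k)}\mathcal S_0^{(k)}$ acts as $\mathcal R_k$ on both diagonal blocks. On both off-diagonal blocks it acts as $Z\mapsto EZE^\dagger$, where $E$ is the no-jump propagator of $\mathcal R_k$. It therefore commutes with $\mathcal D[\sigma^x_{\rm control}]$.

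All pulses and parts of pulses between $s$ and $t$ can thus be collected into one factor $\exp\{[\beta(t)-\beta(s)]\mathcal D[\sigma^x_{\rm control}]\}$. Here $\beta(t)\in[0,c/2]$ is the accumulated pulse area. All other factors of $\Lambda(t,s)$ are completely positive and trace preserving. This gives $\|\Lambda(t,s)\|\le e^c$. Since $\beta(0)=0$, the map $\Lambda(t,0)$ is completely positive and trace preserving.

**One cycle.** Let $u_k$ be the time at which $\mathcal S_0^{(k)}$ ends. Write $\langle Z\rangle_{>k}$ for the partial matrix element of $Z$ in the state $|0\rangle$ of all registers after register $k$. Define

$$Y_0=\Pi_k\langle X_{00}\rangle_{>k}\Pi_k,\qquad Y_1=\langle X_{11}\rangle_{>k-1},\qquad \Phi_k(X)=\|Y_0\|_1+\|Y_1\|_1 .$$

The function $\Phi_k$ is convex, and $\Phi_k(X)\le\|X\|_1$. We claim that, if $X$ has rank at most $M$,

$$\Phi_{k+1}\big(\Lambda(u_{k+1},u_k)X\big)\ge\kappa_k\big[\Phi_k(X)-\eta\|X\|_1\big],\qquad\eta=7\sqrt M\,e^{-d/3}. \tag{27}$$

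After $\mathcal S_1^{(k)}$ and $\mathcal P_k$, the diagonal blocks are

$$X'_{00}=(1-p)X_{00}+p\,\mathcal R_kX_{11},\qquad X'_{11}=pX_{00}+(1-p)\mathcal R_kX_{11}.$$

The stage $\mathcal S_0^{(k+1)}$ then applies $\mathcal R_{k+1}$ to $X'_{00}$. By Eq. (26), the left-hand side of Eq. (27) is at least

$$\|\langle X'_{00}\rangle_{>k}\|_1+\|\langle X'_{11}\rangle_{>k}\|_1-2\kappa_ke^{-d/2}\|X\|_1 .$$

Multiplying the two operators by $\Pi_k$ on both sides cannot increase their norms. A second use of Eq. (26) gives the lower bound

$$\|(1-p)Y_0+p\,Y_1\otimes\sigma\|_1+\|pY_0+(1-p)Y_1\otimes\sigma\|_1-4\kappa_ke^{-d/2}\|X\|_1 .$$

The operator $Y_0$ has rank at most $M$, and $\|Y_1\otimes\sigma\|_2\le e^{-d/3}\|X\|_1$. By Lemma 2, the first two terms add up to at least $\kappa_k[\Phi_k(X)-3\sqrt Me^{-d/3}\|X\|_1]$. This proves Eq. (27).

**Iteration.** Let $X_t$ be an unravelling of rank $M$. Put $z=\max_k\mathbb E\|X_{u_k}\|_1$ and $y_k=\mathbb E\,\Phi_k(X_{u_k})$. Equation (4), Jensen's inequality and Eq. (27) give

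$$y_1\ge\Phi_1(\rho(u_1))=1,\qquad y_{k+1}\ge\kappa_k(y_k-\eta z).$$

Divide $y_k$ by $\prod_{j<k}\kappa_j=e^{c\lfloor(k-1)/2\rfloor}$ and sum the resulting inequalities. Since $y_{2m+1}\le z$, we find

$$ze^{-cm}\ge1-\frac{2\eta z}{1-e^{-c}}\ge1-2(1+1/c)\,\eta z .$$

The rank condition implies $z^2\le\mathcal N_2$. The purity of $\rho(0)$ implies $M\le\mathcal N_2$. Also $e^{-d/3}\le e^{-2cm}$. Hence $\xi=\mathcal N_2e^{-2cm}$ satisfies

$$1\le\sqrt\xi+14(1+1/c)\,\xi .$$

One of the two terms is at least $1/2$, and in either case $\xi\ge c/[28(1+c)]$. Since $2cm=\sqrt{c\Gamma T/84}$, Eq. (25) follows. ∎

For $m=1$ and $c\ge1$, Theorem 4 gives $\mathcal N_2\ge e^{\Gamma T/168}/56$. Complete positivity of $\Lambda(t,0)$ alone is therefore not sufficient for a subexponential cost. Some control of the intermediate propagators, such as Eq. (17), is necessary.

## V. Summary

We have supplemented the doubled Hilbert space method of Ref. [2] by a resampling step that lets trajectories cancel and introduces no bias. For equations whose intermediate propagators are bounded by $e^c$, the number of wave functions grows at most as $\exp[O(\sqrt{c\,\ell\,\Gamma T})]$, independently of the dimension. It grows polynomially when the propagators over successive windows of fixed length are contractions.

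Theorem 3 shows that no choice of jump operators or weights achieves this at fixed rank. Theorems 2 and 4 together determine the worst case. At fixed $c$, $K$ and $\Omega/\Gamma$, the logarithm of the optimal cost for stable equations is of order $\sqrt{c\,\Gamma T}$ at long times.

These results have limits. The numerical constants in the upper and lower bounds are far apart, and Eq. (14) is only a sufficient condition. No simulations are reported, so the group size needed in practice remains to be determined. The lower bounds use Hilbert spaces of large or infinite dimension. They concern the Hilbert–Schmidt error of unravellings in the sense of Eq. (4), and they do not apply to biased estimators. Finally, the method requires a bounded generator, so it does not pass the singularities of the time-convolutionless equation found at strong coupling in Ref. [2].
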